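# The full deformation space of spherical CR structures on a circle bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all spherical CR structures on the contact circle bundle of Euler number $-m<0$ over a surface of genus $g>1$. Their Teichmüller-type space is a manifold whose components have dimension $8g-6$ or $16g-16$. Those of the first kind cover the universal Picard variety, and those of the second kind exist whenever $m\le g-2$. Among structures with non-surjective developing map, the universal Picard variety is the whole moduli space if and only if $m\ge g-1$.

## 1. Introduction

In this paper we ask how much of the space of spherical CR structures on a circle bundle comes from holomorphic line bundles. Fix $g>1$ and $m\ge1$. Let $L$ be a holomorphic line bundle of degree $-m$ over a closed Riemann surface $N$ of genus $g$. Give it a hermitian metric whose curvature is a constant multiple of the hyperbolic area form. Its unit circle bundle $S_L$ is a spherical CR manifold, and it determines $(L,N)$ ([CT], section 2).

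We keep the notation of Cheng and Tsai [CT]. Thus $(\hat S,\hat H,\hat J)$ is a reference bundle $S_{\hat L}$ over $\hat N$, and $\widetilde{\mathfrak S}$ is the space of oriented spherical CR structures with contact bundle $\hat H$, in the $C^\infty$ topology. The group $C_{\hat H}$ of contact diffeomorphisms preserving the orientation of $\hat H$ has identity component $C^0_{\hat H}$, and
$$\mathfrak S^t=\widetilde{\mathfrak S}/C^0_{\hat H}.$$
The universal Picard variety $P_{ic}$ consists of the isomorphism classes of pairs $(L,N)$. Marking $N$ gives $P^t_{ic}$, a bundle of $2g$-tori over Teichmüller space. We say that $J$ is of *Picard type* if $(\hat S,J)$ is CR equivalent to some $S_L$.

The main theorem of [CT] concerns only the component $\mathfrak S^t_0$ through $\hat J$, which has dimension $8g-6$. We remove this restriction. Below, $t$ is the Toledo invariant, normalized to be an integer with $|t|\le3(g-1)$.

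**Theorem A.** *(1) The whole space $\mathfrak S^t$ is a smooth Hausdorff manifold. Each component has dimension $8g-6$ or $16g-16$.*

*(2) The components of dimension $8g-6$ consist exactly of the structures of Picard type. They are diffeomorphic to $\mathbb R^{8g-6}$ and are permuted transitively by $C_{\hat H}$. The natural map $\mathfrak S^t_0\to P^t_{ic}$ is the universal covering.*

*(3) On a component of dimension $16g-16$, the holonomy is a local diffeomorphism into the $PU(2,1)$ character variety of $\pi_1\hat N$, and*
$$t=2-2g-km,\qquad k\in\mathbb Z,\quad -5(g-1)<km<g-1 .$$
*Every positive $k$ in this range occurs.*

Part (2) also corrects Theorem A(2) of [CT], where the map is stated to be a diffeomorphism. The group $Bdiff_0$ used there contains gauge transformations that act on $\pi_1\hat S$ by outer automorphisms, and these account for the covering group $\mathbb Z^{2g}$.

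By (3), the moduli space $\widetilde{\mathfrak S}/C_{\hat H}$ has at least $\lfloor (g-2)/m\rfloor$ components besides $P_{ic}$. The next theorem shows that the threshold $m=g-1$ is sharp among structures whose developing map omits a point. This class contains the structures of Picard type, the uniformizable structures, and all their finite covers.

**Theorem B.** *The map $L\mapsto S_L$ is a bijection from $P_{ic}$ onto the moduli space of spherical CR structures on $(\hat S,\hat H)$ with non-surjective developing map if and only if $m\ge g-1$. For $m\le g-2$ it misses a structure that is both uniformizable and embeddable.*

For large $m$ the hypothesis on the developing map can be replaced by embeddability.

**Theorem C.** *If $m>4g-4$, every embeddable spherical CR structure on $(\hat S,\hat H)$ is of Picard type.*

Structures with a circle symmetry were classified by Kamishima and Tsuboi [KTs], and their deformations were described by Kamishima and Tan [KT]. Complex hyperbolic disc bundles were constructed in [GKL], [AGG] and [Br] for various genera and Euler numbers. Our examples use Hodge bundles from the family studied in [LM], together with a known method of building geometric structures from Higgs bundles ([Ba], [Al], [CTT]). Related recent constructions appear in [LZ] and [BDL], and we do not claim that the convex cocompactness of these representations is new. The additional point needed here is that the contact structure obtained is $\hat H$.

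In section 2 we characterize the Picard type by its holonomy and define the integer $k$. Sections 3 and 4 prove Theorem A. Theorems B and C are proved in sections 5 and 6.

One would like to drop the hypothesis on the developing map in Theorem B, and we have not been able to do so. By Theorem A, what remains is to decide whether a component with $k\le0$ exists. For $m\ge5(g-1)$ only $k=0$ is in question.

## 2. Holonomy and structures of Picard type

Let $G=PU(2,1)$ act on $\mathbb{CP}^2$, preserving the unit ball $B$ and the contact bundle $\xi$ of $S^3=\partial B$. A point outside $\bar B$ is polar to a complex line meeting $B$, and this line cuts $S^3$ in a *chain*. Put $\pi=\pi_1\hat S$. The class $h$ of the fibre is central, and $\pi/\langle h\rangle=\pi_1\hat N$. Each $J\in\widetilde{\mathfrak S}$ has a developing map $D:\tilde S\to S^3$ and a holonomy $\rho:\pi\to G$. We call $\rho$ *irreducible* if it fixes no point of $\mathbb{CP}^2$.

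Let $\Sigma$ be a closed oriented surface of genus $g$, and let $\rho:\pi_1\Sigma\to G$. The equivariant line bundle $\det T\mathbb{CP}^2$ descends to $\tilde\Sigma\times_\rho\bar B$. Since $\bar B$ is contractible, it is pulled back from a line bundle $\Lambda$ on $\Sigma$. We set $t(\rho)=\deg\Lambda$, which is locally constant in $\rho$. We use three known results.

- **(T)** ([To]) $|t|\le3(g-1)$, with equality exactly when $\rho$ preserves a complex line in $B$ and is Fuchsian on it.
- **(M)** ([Mi]) A closed spherical CR manifold with amenable holonomy has virtually nilpotent fundamental group.
- **(S)** ([Sc], Theorem 4.15) The fundamental group of a closed $\widetilde{SL_2}$-manifold projects to a discrete cocompact group of isometries of the hyperbolic plane.

**Lemma 2.1.** *The centralizer of a nontrivial element of $G$ fixes a point of $\mathbb{CP}^2$. Hence an irreducible $\rho:\pi\to G$ has trivial centralizer and kills $h$.*

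*Proof.* The fixed set of the element in $\bar B$ is a point, a pair of boundary points, or a complex disc. The centralizer fixes that point, or the polar point of the line spanned by the fixed set. ∎

Let $C$ be the chain $\{w=0\}$, let $G_C$ be its stabilizer, and put $\Omega_C=S^3\setminus C$. The universal cover $\tilde\Omega_C$, with coordinates $(z,\arg w)$, is the geometry $\widetilde{SL_2}$. The lifts of the elements of $G_C$ form a group $A$ of isometries, which is a central extension of $PU(1,1)$ by $\mathbb R$.

Let $\mathcal R$ be the space of homomorphisms $\tilde\rho:\pi\to A$ covering a Fuchsian representation of $\pi_1\hat N$. Put $e=m/(g-1)$. The defining relation of $\pi$ forces $\tilde\rho(h)$ to translate $\arg w$ by $\pm2\pi/e$, and it leaves the lifts of the other $2g$ generators free. So $\mathcal D=\mathcal R/A$ has two components, one for each orientation. Each is a principal $H^1(\hat N;\mathbb R)$-bundle over Teichmüller space, hence diffeomorphic to $\mathbb R^{8g-6}$.

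In the coordinate $u=w^e$, the quotient of $\tilde\Omega_C$ by $h$ is $\{|u|^2=(1-|z|^2)^e\}$, and $\pi_1\hat N$ acts linearly in $u$. Thus $\tilde\rho(\pi)\backslash\tilde\Omega_C$ is some $S_L$ (compare [CT], section 5). Changing $\tilde\rho$ by a class in $H^1(\hat N;\mathbb R)$ tensors $L$ with the corresponding flat unitary bundle. Therefore every $S_L$ arises, and the positively oriented component of $\mathcal D$ covers $P^t_{ic}$ with group $H^1(\hat N;\mathbb Z)$.

**Proposition 2.2.** *A structure $J$ is of Picard type if and only if its holonomy is reducible.*

*Proof.* The holonomy of $S_L$ fixes the polar point of $C$. Conversely, suppose $\rho$ fixes a point. If the point lies in $B$, then $\rho$ preserves a metric on $S^3$, so $S^3$ covers $\hat S$, which is false. The stabilizer of a point of $S^3$ is solvable, so (M) excludes that case too. We may therefore assume $\rho(\pi)\subset G_C$.

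As in [KTs], the rotation of $w$ is central in $G_C$ and induces a CR flow on $\hat S$. Suppose the image of $D$ meets $C$. Then the flow has a fixed point and is $2\pi$-periodic near it, hence everywhere by unique continuation. But a nontrivial circle action on a closed aspherical manifold has no fixed point [CR].

So $D$ maps into $\Omega_C$, which has a $G_C$-invariant metric. By completeness $D$ is the universal covering of $\Omega_C$, and $\rho$ lifts to a faithful $\tilde\rho:\pi\to A$. By (S), its projection to $PU(1,1)$ is discrete and cocompact, so the kernel is cyclic and contains $h$. A surface group has no nontrivial cyclic normal subgroup, so the kernel is $\langle h\rangle$. Hence $\tilde\rho\in\mathcal R$. ∎

Now let $p:M\to\Sigma$ be any oriented circle bundle of Euler number $-m$. Consider a spherical CR structure on $M$ whose contact bundle is positively transverse to the fibres, and suppose the fibre has trivial holonomy. A fibre then develops to a closed curve $K$. The horizontal lift of a fixed nonzero tangent vector of $\Sigma$ develops to a section of $\xi$ along $K$. Let $k$ be the winding number of this section relative to a trivialization of $\xi$ over $S^3$.

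**Proposition 2.3.** *We have $t=\chi(\Sigma)-km$. If the developed fibres near $K$ are embedded and disjoint, and $K'$ is one of them, then $k=\operatorname{lk}(K,K')-\operatorname{sl}(K)$.*

*Proof.* Along $S^3$ we have $\det T\mathbb{CP}^2\cong\xi\otimes_{\mathbb R}(TS^3/\xi)$, and the last factor is an oriented real line bundle. So $dD$ gives an isomorphism $p^*T\Sigma\to p^*\Lambda$ of oriented plane bundles. Up to homotopy this is a fibre-preserving map from $M$ to the circle bundle of $T^*\Sigma\otimes\Lambda$. Its degree on the fibres is $k$, because the trivialization of $\xi$ extends over $\bar B$. Hence $t-\chi(\Sigma)=-km$.

For the second claim, the self-linking number $\operatorname{sl}(K)$ is by definition the linking number of $K$ with its push-off along the trivialization. ∎

## 3. The manifold structure on $\mathfrak S^t$: Proof of Theorem A (1), (2)

The developing map is obtained by integrating the flat Cartan connection. Suitably normalized, the pair $(D,\rho)$ therefore depends continuously on $J$.

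**Lemma 3.1.** *The structures of Picard type form an open and closed subset of $\widetilde{\mathfrak S}$.*

*Proof.* Reducibility is a closed condition, since $\mathbb{CP}^2$ is compact. Suppose irreducible holonomies $\rho_j$ converge to a holonomy $\rho$ of Picard type. By Lemma 2.1 they kill $h$, and so does $\rho$. Then (T) gives $|t(\rho_j)|=|t(\rho)|=3(g-1)$ for large $j$. By (T) again $\rho_j$ is reducible, a contradiction. ∎

Let $\mathcal X$ be the space of conjugacy classes of irreducible representations $\pi_1\hat N\to G$. Conjugation acts freely on these by Lemma 2.1. It also acts properly. Indeed, if $\rho_j$ and $g_j\rho_jg_j^{-1}$ converge while $g_j\to\infty$, then the limit of $\rho_j$ fixes a limit point of $g_j^{-1}(0)$ in $S^3$. By [Go], $\mathcal X$ is a manifold of dimension $(2g-2)\dim G=16g-16$. Section 2 gives a holonomy map
$$\operatorname{hol}:\mathfrak S^t\to\mathcal D\sqcup\mathcal X .$$

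**Lemma 3.2.** *The map $\operatorname{hol}$ is a local homeomorphism.*

*Proof.* Fix $J_0$ with developing pair $(D_0,\rho_0)$. By the Ehresmann–Thurston principle [CEG], every $\rho$ near $\rho_0$ is the holonomy of a structure $J_\rho$ near $J_0$, depending continuously on $\rho$. Moreover, any structure with holonomy $\rho$ and developing map near $D_0$ is the pullback of $J_\rho$ by a diffeomorphism near the identity.

By Gray's theorem we may arrange that $J_\rho$ has contact bundle $\hat H$. For structures in $\widetilde{\mathfrak S}$, the diffeomorphism above is then a small contact diffeomorphism, so it lies in $C^0_{\hat H}$.

It remains to check that conjugate representations near $\rho_0$ are conjugate by an element near the identity. In the irreducible case this holds because the action is free and proper. In the Picard case, Lemma 3.1 shows that each nearby representation preserves a unique chain, close to $C$. After small conjugations, both representations and the conjugating element lie in $G_C$. The centre of $G_C$ acts trivially, and $PU(1,1)$ acts freely and properly on Fuchsian representations. Finally, since $A\to G_C$ is a covering, the representations into $G_C$ near $\rho_0$ correspond bijectively to their lifts near $\tilde\rho_0$. ∎

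**Lemma 3.3.** *The space $\mathfrak S^t$ is Hausdorff.*

*Proof.* Suppose $J_j\to J$ and $\phi_j^*J_j\to J'$, with $\phi_j\in C^0_{\hat H}$. Choose developing maps $D_j\to D$ and $D_j'\to D'$ for the two sequences. Fix a contact form $\hat\theta$ and write $\phi_j^*\hat\theta=\lambda_j\hat\theta$. We claim that the $\lambda_j$ are uniformly bounded below.

Otherwise $\lambda_j(x_j)\to0$ along a subsequence. Choose lifts so that $\tilde x_j$ and $\tilde\phi_j(\tilde x_j)$ converge. We have $D_j\tilde\phi_j=g_jD'_j$ with $g_j\in G$. After convergent unitary changes of coordinates, $g_j$ multiplies the standard contact form by
$$\mu_j=|\cosh s_j-z\sinh s_j|^{-2},\qquad s_j\ge0 .$$
Since $\mu_j(D_j'\tilde x_j)\to0$, we have $s_j\to\infty$.

The sets $U_j=\{\mu_j\le1\}$ eventually contain any compact set missing $r=(1,0)$, and the diameter of $g_j(U_j)$ tends to $0$. Also, $\mu_j$ does not increase when $z$ moves along the segment towards $-1$. So from $\tilde x_j$ we can follow a short path, mapped into $U_j$ by $D'_j$, to a point whose image is a definite distance from $r$. Continue it by a path that avoids the discrete set $D'^{-1}(r)$ and ends with the lift of a fixed noncontractible loop.

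For large $j$, the map $g_jD'_j$ sends this whole path into a tiny set. But $D_j$ embeds a ball of fixed size about $\tilde\phi_j(\tilde x_j)$. Hence $\tilde\phi_j$ sends the path into a tiny ball, and $\phi_j$ kills a noncontractible loop. This proves the claim.

The same argument applies to $\phi_j^{-1}$. So the $\phi_j$ are uniformly bi-Lipschitz for a Carnot–Carathéodory metric, and a subsequence converges uniformly. In charts they are elements of $G$ whose factors $\mu_j$ are bounded below on an open set. These elements are therefore bounded, and the convergence is $C^\infty$. The limit lies in $C^0_{\hat H}$ and pulls $J$ back to $J'$. ∎

*Proof of Theorem A (1), (2).* Lemmas 3.2 and 3.3 give (1). With Proposition 2.2 and Lemma 3.1, they also give the first sentence of (2).

Over the component $\mathcal D_0\cong\mathbb R^{8g-6}$ containing $\operatorname{hol}(\hat J)$, the quotients $\tilde\rho(\pi)\backslash\tilde\Omega_C$ form a smooth fibre bundle. Trivialize it and apply Gray's theorem along the rays from $\operatorname{hol}(\hat J)$. This gives a continuous section of $\operatorname{hol}$ over $\mathcal D_0$. A section of a local homeomorphism of Hausdorff spaces has open and closed image, so $\mathfrak S^t_0\cong\mathcal D_0$. By section 2 this is the universal cover of $P^t_{ic}$. Since every $S_L$ occurs in $\mathfrak S^t_0$, the group $C_{\hat H}$ is transitive on the components of Picard type. ∎

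## 4. Components of dimension $16g-16$: Proof of Theorem A (3)

The formula for $t$ is Proposition 2.3. The bounds on $km$ restate the inequality $|t|<3(g-1)$, which holds by (T). It remains to realize each $k\ge1$ with $km\le g-2$.

Let $\Sigma$ be a closed Riemann surface of genus $g$, with canonical bundle $K_\Sigma$. Let $\Delta$ be an effective divisor of degree
$$d=2g-2+km<3g-3 .$$
Put
$$V=L_1\oplus L_0\oplus L_2,\qquad L_1=K_\Sigma,\quad L_0=\mathcal O,\quad L_2=K_\Sigma^{-1}(\Delta).$$
Let $\Phi$ be the sum of the tautological maps $L_1\to L_0K_\Sigma$ and $L_0\to L_2K_\Sigma$. The first is an isomorphism. The proper $\Phi$-invariant subbundles are $L_2$ and $L_0\oplus L_2$. Their slopes $km$ and $km/2$ are less than $d/3$, so $(V,\Phi)$ is stable.

By the Hitchin–Simpson theorem [Si] there is a hermitian metric, unique up to scale, for which $\nabla=\nabla^{\rm Chern}+\Phi+\Phi^*$ is projectively flat. Diagonal automorphisms conjugate $\Phi$ to its unit multiples, so uniqueness makes the three summands orthogonal. Reversing the sign of the metric on $L_0$ gives a $\nabla$-parallel form $\langle\,,\rangle$ of signature $(2,1)$. We obtain a representation $\rho:\pi_1\Sigma\to G$.

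In local unitary frames write $\Phi e_1=a\,e_0$ and $\Phi e_0=b\,e_2$. Here $a,b$ are $(1,0)$-forms and $a$ never vanishes. Let $i\alpha$ be the Chern connection form of $L_2L_0^{-1}$, and put $\Theta=-d\alpha$. Equating the $e_0$ and $e_2$ diagonal entries of the curvature of $\nabla$ gives
$$\Theta+2i\,b\wedge\bar b=i\,a\wedge\bar a>0. \tag{4.1}$$

Let $X\subset\mathbb P(V)$ be the disc bundle $\{[e_0+we_2]:|w|\le1\}$. Parallel transport defines a $\rho$-equivariant map $D:\tilde X\to\bar B$ taking boundary to boundary.

**Lemma 4.1.** *The map $D$ is an embedding, and it takes the interior onto $B$. In particular, $\partial X$ has a uniformizable and embeddable spherical CR structure.*

*Proof.* For $\sigma=e_0+we_2$, the $e_1$-component of $\nabla\sigma$ is $\bar a$. So the kernel of $dD$ is vertical, and $D$ is injective on each fibre. Thus $D$ is a local diffeomorphism. Since $X$ is compact and $\partial X$ goes to $S^3$, the induced complex hyperbolic metric on the interior is complete. Hence $D$ is a diffeomorphism from the interior onto $B$, and it is then injective up to the boundary. ∎

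**Lemma 4.2.** *Through contact forms, the contact form of $\partial X$ can be deformed to a connection form whose differential is negative on $\Sigma$.*

*Proof.* On $\partial X$ write $w=e^{i\psi}$, and put $\eta=d\psi+\alpha$ and $\beta=e^{-i\psi}b$. Set
$$\theta_s=\eta+2s\operatorname{Im}\beta .$$
The contact form $\operatorname{Im}\langle\nabla\sigma,\sigma\rangle$ equals $\theta_1$. Since $\Phi$ is holomorphic, $d\beta=-i\eta\wedge\beta$. It follows that
$$\theta_s\wedge d\theta_s=-\eta\wedge\big(\Theta+2s^2\,i\,b\wedge\bar b\big). \tag{4.2}$$
This identity holds for every hermitian metric on $L_2L_0^{-1}$, the unit circle bundles being identified radially.

Because $\deg L_2=km>0$, multiplying the metric by a suitable $e^u$ makes its curvature a positive form $\Theta'$. We deform in three steps.

1. Increase $s$ from $1$ until $s^2e^{\nu u}\ge1$ for all $\nu\in[0,1]$. The bracket in (4.2) stays positive by (4.1).
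2. Multiply the metric by $e^{\nu u}$, with $\nu$ going from $0$ to $1$. The bracket is at least $(1-\nu)\,i\,a\wedge\bar a+\nu\Theta'>0$.
3. Decrease $s$ to $0$. The bracket is at least $\Theta'$.

The final form is a connection form with differential $-\Theta'$. ∎

*Proof of Theorem A (3).* Identify $\hat N$ with $\Sigma$ by an orientation-reversing diffeomorphism. Then $\partial X$ has Euler number $-km$ over $\hat N$, so there is a covering $\hat S\to\partial X$ given by the $k$-th power on the fibres. Pull back the CR structure by this covering.

By Lemma 4.2, its contact form deforms to a connection form with positive differential over $\hat N$. Such forms make up a convex set, which contains a defining form of $\hat H$. Gray's theorem therefore moves our structure into $\widetilde{\mathfrak S}$.

Using the section $[L_0]$, we find $\Lambda=\det\operatorname{Hom}(L_0,L_1\oplus L_2)$. This has degree $d$ on $\Sigma$, so $t=-d=2-2g-km$ on $\hat N$. Since $|t|<3(g-1)$, the structure is not of Picard type. ∎

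## 5. Developing maps that omit a point: Proof of Theorem B

If $m\le g-2$, take $k=1$ in section 4. By Lemma 4.1 the resulting structure is uniformizable and embeddable, and its developing map omits the limit set.

For the converse, let $J$ be a structure that is not of Picard type, and suppose $\Omega=D(\tilde S)\ne S^3$. Put $\Gamma=\rho(\pi)$, which is irreducible. We must show that $m<g-1$. The first lemma is a classical argument (compare [KP]).

**Lemma 5.1.** *The map $D:\tilde S\to\Omega$ is a covering, and $\Gamma$ is discrete and acts properly on $\Omega$.*

*Proof.* The closed invariant set $S^3\setminus\Omega$ has at least two points. It therefore contains the attracting and repelling points of every divergent sequence in the closure $\bar\Gamma$. So $\bar\Gamma$ acts properly on $\Omega$ and preserves a Riemannian metric there. The pulled-back metric on $\tilde S$ is complete, so $D$ is a covering.

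By [CG], an irreducible subgroup of $G$ is discrete, or dense, or preserves a totally real plane. Properness excludes density. In the last case, if $\Gamma$ were not discrete, $\bar\Gamma$ would contain $SO_0(2,1)$. Then $\Omega$ would be the open orbit of this group, which is the unit tangent bundle of the hyperbolic plane. But then (S) shows that $\Gamma$ is discrete after all. ∎

**Lemma 5.2.** *Some torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index has the following properties. The quotient $M'=\Omega/\Gamma'$ is an oriented circle bundle over an oriented surface. Its fibres lift to unknots in $S^3$, and neighbouring lifts have linking number zero.*

*Proof.* Choose $\Gamma'$ torsion-free by Selberg's lemma. Then $M'$ is finitely covered by the circle bundle $M_1=\rho^{-1}(\Gamma')\backslash\tilde S$. So $M'$ is irreducible and $\pi_1M'$ has an infinite cyclic normal subgroup. By [CJ] and [Ga], $M'$ is Seifert fibred. Every fibre has a power in $\langle h\rangle$, so its holonomy has finite order and is therefore trivial. Thus all fibres lift to closed curves in $\Omega$.

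Let $K$ be a lifted regular fibre. A divergent sequence in $\Gamma'$ shrinks $K$ to a point outside $\Omega$. So $K\cup\gamma K$ is a split link for some $\gamma\in\Gamma'$. The regular fibres in $\Omega$ form a connected family, so this link is isotopic to $K\cup K'$, where $K'$ is a neighbouring fibre. By Dehn's lemma, $K$ is an unknot and $\operatorname{lk}(K,K')=0$.

Near an exceptional fibre, two regular fibres would be parallel $(p,q)$-cables with $p\ge2$ and $\gcd(p,q)=1$. Their linking number would be $pq\ne0$. Hence there are no exceptional fibres. The fibres in $\Omega$ can be oriented coherently, since $S^3$ contains no Klein bottle. Replacing $\Gamma'$ by a subgroup of index at most two orients the fibres of $M'$, and hence its base. ∎

We use two results of Giroux on contact structures on an oriented circle bundle ([Gi], Propositions 2.4 and 2.5). A contact structure transverse to the fibres is universally tight. Conversely, an orientable universally tight structure is isotopic to a transverse one if every Legendrian curve isotopic to the fibre has negative twisting relative to the fibration.

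*Proof of Theorem B.* The contact structure of $M'$ has the same universal cover as $\hat H$, so it is universally tight. By Lemma 5.2, a Legendrian curve isotopic to the fibre lifts to a Legendrian unknot in $S^3$, and its twisting is the Thurston–Bennequin invariant of this unknot. By Bennequin's inequality [Be] this is at most $-1$. After an isotopy, we may thus assume that the fibres of $M'$ are positively transverse to the contact structure.

Let $g'$ and $-m'$ be the genus and Euler number of $M'$. The covering $M_1\to\hat S$ has degree one on the fibres. If $M_1\to M'$ has degree $n$ on the fibres, then
$$\frac{m}{g-1}=\frac{m'}{n(g'-1)} . \tag{5.1}$$
In particular $m'>0$.

Now apply Proposition 2.3 to $M'$. Bennequin's inequality for transverse unknots gives $k'=-\operatorname{sl}(K)\ge1$. Hence
$$2g'-2+m'\le|t'|<3(g'-1).$$
The last inequality is strict. Otherwise, by (T), the limit set of $\Gamma'$, and so of $\Gamma$, would be a chain. Thus $m'<g'-1$, and (5.1) gives $m<g-1$. Injectivity of $L\mapsto S_L$ is Proposition 2.4 of [CT]. ∎

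## 6. Embeddable structures: Proof of Theorem C

Let $J$ be embeddable. By [HL] and resolution of singularities, $(\hat S,J)$ is the strictly pseudoconvex boundary of a compact complex surface $X$. Let $E$ be the union of the compact curves in $X$, and put $X^0=X\setminus E$. For Stein $X$, the next lemma is in [NS].

**Lemma 6.1.** *The map $\pi\to\pi_1X^0$ is onto, and $\rho$ factors through it. The developing map extends to a local biholomorphism from the universal cover of the interior of $X^0$ to $B$.*

*Proof.* There is a strictly plurisubharmonic Morse function $\varphi$ on $X^0$ that is constant on $\hat S$ and tends to $-\infty$ at $E$. So $X^0$ is built from a collar of $\hat S$ by handles of index at least two. This gives the surjectivity.

The CR charts extend holomorphically to a collar and define a flat projective connection there. Given $x\in X^0$, choose holomorphic functions $z_1,z_2$ on $X$ that are coordinates at $x$. Choose also a holomorphic function $f$ with $f(x)\neq0$ that vanishes wherever $dz_1\wedge dz_2$ does. After multiplication by a power of $f$, the coefficients of the connection in these coordinates are holomorphic on the collar, so they extend by Hartogs' theorem. Thus the connection extends to $X^0$, and it is flat by the identity theorem. This extends $D$ with values in $\mathbb{CP}^2$.

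Suppose the set of interior points not mapped into $B$ is nonempty. It misses a collar, so $\varphi$ attains a maximum on it. Every point outside $B$ lies on a line missing $B$, so the set contains a holomorphic disc through the maximum point. This contradicts strict plurisubharmonicity. ∎

Assume now that $m>4g-4$ and that $\rho$ is irreducible. The infinite linear group $\rho(\pi)$ has subgroups of arbitrarily large finite index. They define covers of $X^0$, which extend to branched covers of $X$, and they preserve the ratio $m/(g-1)$. So we may assume $m>4g+5$.

The surface $X$ has a Kähler form making it a strong filling of $\hat H$. Gluing in the disc bundle of degree $m$ gives a closed symplectic manifold $Z$. It contains a symplectic copy $Y$ of $\hat N$, with $Y^2=m$. Put
$$\kappa=c_1(Z)\cdot Y=m-(2g-2)>m/2 .$$
A closed symplectic 4-manifold containing a symplectic surface with $Y^2>0$ and $c_1\cdot Y>0$ is a blow-up of a rational or ruled manifold [MS]. The following computation goes back to Hartshorne [Ha].

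**Lemma 6.2.** *The manifold $Z$ is a blow-up of a sphere bundle over a surface of genus $g$, and the fibre class $F$ satisfies $F\cdot Y=1$.*

*Proof.* By positivity of intersections, $Y$ meets all exceptional classes nonnegatively.

Suppose $Z$ is rational. After further blow-ups and Cremona transformations, write $Y=a\ell-\sum b_i\epsilon_i$ in a standard basis, with $b_1\ge b_2\ge\dots\ge0$ and $a\ge b_1+b_2+b_3$. Using $\sum_{i\ge3}b_i^2\le b_3\sum_{i\ge3}b_i$ we get
$$m\ge b_3\kappa+a(a-3b_3)-b_1(b_1-b_3)-b_2(b_2-b_3)\ge b_3\kappa .$$
Hence $b_3\le1$. Put $p=a-b_1$, $q=a-b_2$ and $r=a-b_1-b_2$, so that $0\le r\le p\le q$. If $p=0$ then $m\le0$, and if $p=1$ then adjunction gives $g=0$. So $p\ge2$, and
$$4g-4-m=m-2\kappa\ge2(p-2)(q-2)-r(r-2)-8\ge(p-2)(p-4)-8\ge-9 .$$
This contradicts $m>4g+5$.

So $Z$ is a blow-up of a sphere bundle over a surface of genus $g_0\ge1$. Let $n=F\cdot Y\ge1$, and let $b_i$ be the intersection numbers of $Y$ with the exceptional classes $\epsilon_i$ of the blow-ups. Since $F-\epsilon_i$ is also exceptional, $0\le b_i\le n$. Adjunction reads
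$$2g-2=\Big(1-\frac1n\Big)m+n(2g_0-2)+\sum b_i\Big(1-\frac{b_i}n\Big).$$
As $m>4g-4$, this forces $n=1$, and then $g_0=g$. ∎

*Proof of Theorem C.* By Lemma 6.2, $\pi_1Y\to\pi_1Z$ is an isomorphism. So the kernel of $\pi\to\pi_1Z$ is $\langle h\rangle$, and $\rho$ factors through $\pi_1Z$. By Lemma 6.1, $D$ is single-valued and bounded near $E$ on the corresponding cover of $X$. It therefore extends holomorphically across $E$, with values in $B$. Its Jacobian vanishes on an effective divisor $R$ supported in $E$.

The flat $\bar B$-bundle over $Z$ defines, as in section 2, a class $T\in H^2(Z)$ with $T\cdot Y=t$ and $T\cdot F=0$. The class $c_1(Z)-T+R$ vanishes on $X$, so it is a multiple of $Y$. Pairing with $Y$ and using Proposition 2.3, we find
$$c_1(Z)-T+R=(1+k)Y .$$
Pairing with $F$ now gives $k=1+R\cdot F$.

Take a tame almost complex structure on $Z$ that agrees with the complex structure near $E$. The class $F$ is represented by a union of holomorphic spheres, so it meets each irrational component of $E$ nonnegatively. A rational component maps to the base with degree zero, so its intersection number with $F$ is zero. Hence $R\cdot F\ge0$ and $k\ge1$. Theorem A(3) then gives $m<g-1$, a contradiction. So $\rho$ is reducible, and $J$ is of Picard type by Proposition 2.2. ∎

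## References

[Al] D. Alessandrini, *Higgs bundles and geometric structures on manifolds*, SIGMA 15 (2019).

[AGG] S. Anan'in, C. Grossi, N. Gusevskii, *Complex hyperbolic structures on disc bundles over surfaces*, arXiv:math/0511741.

[Ba] D. Baraglia, *$G_2$ geometry and integrable systems*, thesis, Oxford, 2009.

[Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983).

[Br] S. Bronstein, *Almost-Fuchsian representations in PU(2,1)*, arXiv:2411.16261.

[BDL] S. Bronstein, C. Davalo, Q. Li, *Anosov representations from cyclic Higgs bundles*, arXiv:2611.14302.

[CEG] R. Canary, D. Epstein, P. Green, *Notes on notes of Thurston*, LMS Lecture Note Ser. 111 (1987).

[CJ] A. Casson, D. Jungreis, *Convergence groups and Seifert fibered 3-manifolds*, Invent. Math. 118 (1994).

[CG] S. Chen, L. Greenberg, *Hyperbolic spaces*, in Contributions to Analysis, Academic Press, 1974.

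[CT] J.-H. Cheng, I-H. Tsai, *Deformation of spherical CR structures and the universal Picard variety*, arXiv:math/9807035.

[CTT] B. Collier, N. Tholozan, J. Toulisse, *The geometry of maximal representations of surface groups into $SO_0(2,n)$*, Duke Math. J. 168 (2019).

[CR] P. Conner, F. Raymond, *Actions of compact Lie groups on aspherical manifolds*, in Topology of Manifolds, Markham, 1970.

[Ga] D. Gabai, *Convergence groups are Fuchsian groups*, Ann. of Math. 136 (1992).

[Gi] E. Giroux, *Structures de contact sur les variétés fibrées en cercles au-dessus d'une surface*, Comment. Math. Helv. 76 (2001); numbering as in arXiv:math/9911235.

[Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).

[GKL] W. Goldman, M. Kapovich, B. Leeb, *Complex hyperbolic manifolds homotopy equivalent to a Riemann surface*, Comm. Anal. Geom. 9 (2001).

[Ha] R. Hartshorne, *Curves with high self-intersection on algebraic surfaces*, Publ. Math. IHÉS 36 (1969).

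[HL] R. Harvey, B. Lawson, *On boundaries of complex analytic varieties I*, Ann. of Math. 102 (1975).

[KT] Y. Kamishima, S. P. Tan, *Deformation spaces on geometric structures*, Adv. Stud. Pure Math. 20 (1992).

[KTs] Y. Kamishima, T. Tsuboi, *CR-structures on Seifert manifolds*, Invent. Math. 104 (1991).

[KP] R. Kulkarni, U. Pinkall, *Uniformization of geometric structures with applications to conformal geometry*, Lecture Notes in Math. 1209 (1986).

[LZ] Q. Li, J. Zhang, *Non-maximal quasi-isometric $PU_{2,n+1}$-representations via alternating surfaces in complex pseudo-hyperbolic spaces*, arXiv:2609.24672.

[LM] J. Loftin, I. McIntosh, *Equivariant minimal surfaces in $\mathbb{CH}^2$ and their Higgs bundles*, Asian J. Math. 23 (2019).

[MS] D. McDuff, D. Salamon, *A survey of symplectic 4-manifolds with $b^+=1$*, Turkish J. Math. 20 (1996).

[Mi] R. Miner, *Spherical CR manifolds with amenable holonomy*, Internat. J. Math. 1 (1990).

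[NS] S. Nemirovski, R. Shafikov, *Uniformization of strictly pseudoconvex domains I*, Izv. Math. 69 (2005).

[Sc] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983).

[Si] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).

[To] D. Toledo, *Representations of surface groups in complex hyperbolic space*, J. Differential Geom. 29 (1989).
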